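\documentclass[12pt]{amsproc}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\title[Strong conciseness in extensions of abelian groups]{Strong
  conciseness in abelian-by-nilpotent and abelian-by-(finite rank)
  profinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Strong conciseness of a word $w$ in a class of profinite groups means
  that, within the class, the verbal subgroup of $w$ is finite as soon
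  as $w$ has fewer than $2^{\aleph_0}$ values.  Detomi, Klopsch and
  Shumyatsky showed that all words have this property in nilpotent
  profinite groups.

  We prove the same for every profinite group that has an abelian
  normal subgroup whose quotient is virtually nilpotent or of finite
  rank.  The group need not be finitely generated.  This answers two
  questions of de las Heras and Zozaya, concerning virtually
  abelian-by-nilpotent and virtually abelian-by-polyprocyclic groups.
\end{abstract}

\maketitle

%%%%%

\section{Introduction}

Let $w = w(x_1,\ldots,x_r)$ be an element of the free group $F_r$.  For
a profinite group $G$ we put
\[
G_w = \{ w(g) \mid g \in G^r \} \qquad \text{and} \qquad
w(G) = \overline{\langle G_w \rangle}.
\]
Following~\cite{DKS}, we call $w$ \emph{strongly concise} in a class of
profinite groups if $w(G)$ is finite for every $G$ in the class with
$\lvert G_w \rvert < 2^{\aleph_0}$.

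The notion goes back to P.~Hall's question whether, in an abstract
group, a word with finitely many values always has finite verbal
subgroup.  The answer is negative in general, by Ivanov~\cite{Iv}, but
positive for linear groups, for virtually abelian-by-nilpotent groups
and for virtually abelian-by-polycyclic groups, by work of
Merzlyakov~\cite{Me} and Turner-Smith~\cite{Tu}.

Detomi, Klopsch and Shumyatsky~\cite{DKS}, building on~\cite{DMS},
proposed that every word should be strongly concise in all profinite
groups.  They proved this for multilinear commutator words, and they
showed that every word is strongly concise in nilpotent profinite
groups \cite[Theorems~1.1 and~1.2]{DKS}.  Detomi~\cite{De} extended the
second theorem to virtually nilpotent groups, and Shumyatsky~\cite{Sh}
treated groups with dense FC-centre.  The work closest to ours is that
of de las Heras and Zozaya~\cite{HZ}.  They proved that every word is
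strongly concise in linear profinite groups and in profinite groups
with a dense virtually abelian-by-polycyclic subgroup; the latter
include the virtually abelian-by-(finitely generated nilpotent) groups.
They asked whether this remains true for the profinite counterparts of
the other two classical classes, namely for virtually
abelian-by-polyprocyclic groups and for virtually abelian-by-nilpotent
groups \cite[Questions~1.6 and~1.7]{HZ}.  We answer both questions
positively, the first in a stronger form.

\begin{thm} \label{thm:A}
  Every word is strongly concise in the class of virtually
  abelian-by-nilpotent profinite groups.
\end{thm}

Recall that a profinite group has \emph{finite rank} if its closed
subgroups can be generated by a bounded number of elements.
Polyprocyclic groups have finite rank.

\begin{thm} \label{thm:B}
  Every word is strongly concise in the class of virtually
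  abelian-by-(finite rank) profinite groups.  In particular, this holds
  for virtually abelian-by-polyprocyclic groups.
\end{thm}

We make no assertion about arbitrary words in arbitrary profinite
groups.  However, Theorem~\ref{thm:A} has the following consequence for
particular words; it extends \cite[Corollary~1.3]{DKS}, where $F/w(F)$
is required to be nilpotent.

\begin{cor} \label{cor:words}
  Let $F$ be free of countably infinite rank.  If $F/w(F)$ is
  abelian-by-nilpotent, then $w$ is strongly concise in the class of
  all profinite groups.  This applies to $w=[u,v]$ whenever $u$ and $v$
  are words in disjoint sets of variables such that $F/u(F)$ and
  $F/v(F)$ are nilpotent, for instance to $[x^3,y^3]$ and
  $[[x,y,y],[z,t,t]]$.
\end{cor}

The method of~\cite{HZ} relies on a Noetherian property of a dense
subgroup, which is not available in our setting.  We show instead that
the set on which $w$ is non-trivial cannot shrink to a nowhere dense
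set along a sequence of finite quotients.  For Theorem~\ref{thm:A} we
use PET induction, a device from ergodic theory due to
Bergelson~\cite{Be} and developed for nilpotent groups by
Leibman~\cite{Le}.  Theorem~\ref{thm:B} takes more work, mainly because
infinitely many primes may interact.

\smallskip

\noindent \emph{Notation and Organisation.}  We write $G^r$ for the
$r$th direct power of~$G$.  Subgroups of profinite groups are closed,
unless they are called abstract, and quotients are continuous.  Modules
are left modules unless stated otherwise.

Section~\ref{sec:prelim} contains a general criterion for strong
conciseness, from which we derive Theorem~\ref{thm:A} in
Section~\ref{sec:nilp}.  Section~\ref{sec:rank} deals with the
structure of groups of finite rank and with the virtually pro-$p$ case
of Theorem~\ref{thm:B}.  Section~\ref{sec:aux} supplies algebraic tools
for Section~\ref{sec:modules}, whose main result is
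Proposition~\ref{pro:module}.  Theorem~\ref{thm:B} and
Corollary~\ref{cor:words} are proved in Section~\ref{sec:end}.

%%%%%

\section{Preliminaries} \label{sec:prelim}

We use two known facts about a profinite group $G$ with
$\lvert G_w \rvert < 2^{\aleph_0}$.
\begin{enumerate}
\item[(F1)] The map $w \colon G^r \to G$ is locally constant on a dense
  open set, and every $w$-value has finitely many conjugates
  \cite[Proposition~2.1 and Lemma~2.2]{DKS}.
\item[(F2)] If $G$ is virtually pro-$p$ of finite rank, or finitely
  generated and virtually abelian-by-nilpotent, then $w(G)$ is finite.
  Indeed, $w$ has finite width in $G$, by \cite{Ja} and
  \cite[Theorem~4.1.5]{Se09} respectively, so that
  $\lvert w(G) \rvert < 2^{\aleph_0}$.
\end{enumerate}

Let $N$ be a normal subgroup of a group $G$, and let $u \in F_r$.  For
$z \in G^r$ and $a \in N^r$ we define $p_u(a,z) \in N$ by
$u(az) = p_u(a,z)\,u(z)$.  Then
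\begin{equation} \label{equ:p}
  p_u(a,z) = \prod \big( v(z)\, a_j\, v(z)^{-1} \big)^{\pm 1},
\end{equation}
with one factor for each letter $x_j^{\pm 1}$ of $u$, where $v$ is a
suitable initial segment of~$u$.  In particular, $p_u(\cdot,z)$ is a
pointwise product of homomorphisms $N^r \to N$ and their inverses.

\begin{defn}
  Let $(G_n)$ be a sequence of finite quotients of a profinite
  group~$G$.  Let $\Omega$ be the set of all $x \in G^r$ that have a
  neighbourhood on which $w$ vanishes in $G_n$ for all large~$n$.  The
  sequence is \emph{degenerate} if $\Omega$ is dense, although $w$ is a
  law in none of the groups~$G_n$.
\end{defn}

The set $\Omega$ is open.  No quotient occurs infinitely often in a
degenerate sequence.  Degeneracy is preserved if we pass to a
subsequence, or replace each $G_n$ by a quotient in which $w$ is still
not a law.

The use of a minimal supplement in the next proof follows Acciarri and
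Shumyatsky~\cite{AS}.

\begin{prop} \label{pro:criterion}
  Let $G$ be a profinite group with
  $\lvert G_w \rvert < 2^{\aleph_0}$.  Suppose that $G$ has no
  degenerate sequence of quotients, and that $w(H)$ is finite for every
  prime $p$ and every finitely generated virtually pro-$p$ section $H$
  of~$G$.  Then $w(G)$ is finite.
\end{prop}

\begin{proof}
  Consider the values that $w$ takes identically on some non-empty open
  set.  Their fibres have positive Haar measure, so we can list them as
  $g_1,g_2,\ldots$.  Suppose that, for every $n$, the closed normal
  closure of $g_1,\ldots,g_n$ is smaller than $w(G)$.  Then there is a
  finite quotient $G_n$ in which $g_1,\ldots,g_n$ vanish and $w$ is not
  a law.  By~(F1), the sequence $(G_n)$ is degenerate.

  Hence $w(G)$ is generated by the conjugates of finitely many~$g_i$.
  By (F1) and Dicman's Lemma, it remains to show that each $g_i$ has
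  finite order.  Let $w$ take the value $g_i$ on a coset of $K^r$,
  where $K$ is open and normal in~$G$.  Choose a minimal subgroup $H$
  with $HK=G$.  Then $g_i \in H_w$, and $H \cap K$ lies in the Frattini
  subgroup of~$H$.  Thus $H$ is finitely generated, its order involves
  only finitely many primes, and $H \cap K$ is pronilpotent.  So $H$
  embeds in a direct product of finitely many of its virtually pro-$p$
  quotients, for various~$p$, and $w(H)$ is finite.
\end{proof}

%%%%%

\section{Abelian-by-nilpotent groups} \label{sec:nilp}

In this section we prove Theorem~\ref{thm:A}.  For elements
$h_1,\ldots,h_k$ of a group and $I \subseteq \{1,\ldots,k\}$, let $h_I$
be the product of the $h_i$, $i \in I$, in decreasing order of the
indices.

\begin{prop} \label{pro:cube}
  There is $k = k(w,c) \ge 1$ with the following property.  Let $N$ be
  a normal subgroup of a group $G$, and suppose that $N$ has an abelian
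  normal subgroup $A$ with $N/A$ nilpotent of class at most~$c$.  Let
  $x \in G^r$ and $h_1,\ldots,h_k \in N^r$.  If $w(xh_I)=1$ for all
  $I \ne \varnothing$, then $w(x)=1$.
\end{prop}

\begin{proof}
  Let $\ell$ be the length of $w$.  We begin with a formal procedure.
  Let $\Phi$ be the free nilpotent group of class $c$ on symbols
  $\xi_j$ and $\eta_{ij}$, for $1 \le j \le \ell$ and $i \in \mathbb N$.
  Let $\tau_i$ be the automorphism that sends each $\xi_j$ to
  $\xi_j \eta_{ij}$ and fixes the other symbols.  Refine the lower
  central series of $\Phi$ according to the number of entries $\xi_j$
  in a commutator.  This gives a finite normal series on whose factors
  all $\tau_i$ act trivially.  If $p \in \Phi$ lies in one term but not
  in the next, we call that factor the \emph{level} of $p$, and the
  image of $p$ in it the \emph{leading term} of~$p$.

  Given a non-empty finite set $S \subseteq \Phi$ and an index $i$,
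  choose $p = 1$ if $1 \in S$, and otherwise choose $p \in S$ of
  deepest level.  Put
  \[
  S' = \{ p^{-1}p',\ \tau_i(p^{-1}p') \mid p' \in S \}
  \smallsetminus \{1\}.
  \]
  Count the distinct leading terms at each level.  If $p=1$, the counts
  do not change.  Otherwise the count at the level of $p$ drops by one,
  and the counts at shallower levels do not change.  As $1 \notin S'$,
  lexicographic induction shows that iterating $S \mapsto S'$ leads to
  the empty set.

  Now we turn to $N$.  The Kaloujnine--Krasner embedding
  $N \to A \wr (N/A)$ gives a derivation from $N$ to the base group.
  Combining it with the derivation $n \mapsto nA - 1 \in \Z[N/A]$, we
  obtain an $N/A$-module $M$ and a map $\delta \colon N \to M$ with
  \[
  \delta(nn') = \delta(n) + n\,\delta(n') \qquad \text{and} \qquad
  \delta(n) = 0 \iff n = 1.
  \]
  The hypothesis implies $w(x) \in N$.  By~\eqref{equ:p}, there are
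  homomorphisms $\beta_j \colon N^r \to N$ such that
  $w(xh) = \beta_1(h)^{\pm 1} \cdots \beta_\ell(h)^{\pm 1} w(x)$ for
  $h \in N^r$.  For $p \in \Phi$, define $p(h) \in N/A$ by substituting
  $\beta_j(h)$ for $\xi_j$ and $\beta_j(h_i)$ for $\eta_{ij}$, where
  $h_i=1$ for $i>k$.  Then $(\tau_i p)(h) = p(hh_i)$.

  Say that $\Psi \colon N^r \to M$ has \emph{type} $(S_1,S_0)$ if
  \[
  \Psi(h) = \sum\nolimits_{p \in S_1} p(h) \lambda_p(h) +
  \sum\nolimits_{p \in S_0} p(h) v_p,
  \]
  where $v_p \in M$ and $\lambda_p$ is an integer combination of the
  maps $\delta \circ \beta_j$.  The map $\Psi(h) = \delta(w(xh))$ has a
  type that depends only on $w$ and~$c$.  In the $i$th step we replace
  the current map $\Psi$ by
  \[
  h \mapsto p(hh_i)^{-1} \Psi(hh_i) - p(h)^{-1} \Psi(h),
  \]
  where $p$ is chosen as above from $S_1$, or from $S_0$ if $S_1$ is
  empty.  Observe that
  $\delta(\beta_j(hh_i)) = \delta(\beta_j(h)) +
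  \beta_j(h)\,\delta(\beta_j(h_i))$.  So in the first case the new map
  has type $(S_1',\widetilde S_0)$, with $\widetilde S_0$ determined by
  $S_1$, $S_0$, $p$ and~$i$.  In the second case it has type
  $(\varnothing,S_0')$.  After $k$ steps, with $k$ depending only on
  $w$ and $c$, we reach the zero map.  Evaluating it at $h=1$ gives
  $\sum_I \pm n_I\, \delta(w(xh_I)) = 0$ with $n_I \in N/A$, where $I$
  runs over all subsets of $\{1,\ldots,k\}$.  The claim follows.
\end{proof}

\begin{lemma} \label{lem:saturate}
  Let $(G_n)$ be a degenerate sequence of quotients of a profinite
  group $G$, and let $N$ be an abelian-by-nilpotent normal subgroup
  of~$G$.  Then there is a dense open set $\Omega_1 \subseteq G^r$,
  which is a union of cosets of $N^r$, such that every point of
  $\Omega_1$ has a neighbourhood $U$ with $w$ vanishing on $UN^r$ in
  $G_n$ for all large~$n$.
\end{lemma}

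\begin{proof}
  Put $\Omega_1 = \{ x \mid xN^r \subseteq \Omega \}$.  Everything
  except density follows from the compactness of~$N$.  Factoring out
  the intersection of the kernels of the maps $G \to G_n$, we may assume
  that $G$ is countably based.  Let $\pi \colon G^r \to (G/N)^r$ be the
  projection.  For every basic open set $U$, the set
  $\pi(U) \smallsetminus \pi(U \cap \Omega)$ is nowhere dense.  By
  Baire's theorem, the points $x$ for which $\Omega \cap xN^r$ is dense
  in $xN^r$ form a dense union of cosets of~$N^r$.

  Let $x$ be such a point.  For $I \ne \varnothing$, the map
  $(h_1,\ldots,h_k) \mapsto xh_I$ from $(N^r)^k$ to $xN^r$ is continuous
  and open.  So we can choose $h_1,\ldots,h_k$ such that all these
  $xh_I$ lie in~$\Omega$.  Proposition~\ref{pro:cube}, applied in $G_n$
  to the points near $x$, shows that $x \in \Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:A}}]
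  By Proposition~\ref{pro:criterion} and (F2), it is enough to exclude
  a degenerate sequence $(G_n)$.  Apply Lemma~\ref{lem:saturate} with
  $N$ open.  Then $\Omega_1 = G^r$, and $G^r$ consists of finitely many
  cosets of~$N^r$.  So $w$ is a law in $G_n$ for large $n$, a
  contradiction.
\end{proof}

%%%%%

\section{Groups of finite rank} \label{sec:rank}

The first two results of this section are in the spirit of
Segal~\cite{Se96}.

\begin{lemma} \label{lem:linear}
  Let $\Gamma$ be a finitely generated abstract group that satisfies a
  non-trivial law and acts linearly on a finitely generated module $M$
  over a commutative ring~$R$.  Then $\Gamma$ has a subgroup $\Gamma_0$
  of finite index such that $\Gamma_0'$ acts nilpotently on~$M$.
\end{lemma}

\begin{proof}
  For a suitable finitely generated subring $R_0 \subseteq R$, the
  $R_0$-span $M_0$ of a finite generating set of $M$ is
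  $\Gamma$-invariant.  By repeatedly taking the submodule annihilated
  by a maximal associated prime, we obtain a finite $\Gamma$-invariant
  series of $M_0$, each factor of which is torsion-free over some
  domain $R_0/\mathfrak p$.  On each factor $\Gamma$ induces a linear
  group.  By the Tits alternative and the Lie--Kolchin--Mal'cev theorem,
  this group has a subgroup of finite index with unipotent derived
  group.  Since $M = RM_0$, the claim follows.
\end{proof}

\begin{prop} \label{pro:structure}
  Let $w \ne 1$, and let $Q$ be a profinite group of finite rank with
  $\lvert Q_w \rvert < 2^{\aleph_0}$.  Then $Q$ has normal subgroups
  $N \le K_0$ such that $K_0$ is open, $K_0/N$ is abelian and $N$ is
  nilpotent.
\end{prop}

\begin{proof}
  By \cite[Theorem~8.4.1]{Wi}, there is a pronilpotent normal subgroup
  $C$ with $Q/C$ virtually soluble.  Since $C_w$ is the product of the
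  sets $P_w$, for the Sylow subgroups $P$ of $C$, we have $w(P)=1$ for
  all but finitely many~$P$.  By (F2), some power of $w$ is a law
  in~$C$.

  In each finite quotient $C_i$ of $C$ choose a maximal abelian normal
  subgroup $M_i$; it is self-centralising.  Apply
  Lemma~\ref{lem:linear} to a dense finitely generated abstract
  subgroup $\Gamma$ of $C$, acting on the finitely generated
  $\prod_i \Z$-module $\prod_i M_i$.  The images of $\Gamma_0$ in the
  groups $C_i$ have bounded derived length.  Hence $C$, and with it
  $Q$, is virtually soluble.

  Let $Q_1$ be a soluble open normal subgroup.  Apply
  Lemma~\ref{lem:linear} to a dense finitely generated abstract
  subgroup of $Q_1$, acting on the direct sum of the factors of the
  closed derived series of $Q_1$, which is a finitely generated
  $\widehat{\Z}$-module.  Take for $K_0$ the core in $Q$ of the closure
  of $\Gamma_0$, and put $N = \overline{K_0'}$.
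\end{proof}

\begin{lemma} \label{lem:AR}
  Let $Q$ be a virtually soluble, virtually pro-$p$ group of finite
  rank, and let $A$ be a finitely generated $\Z_p[[Q]]$-module.  Let
  $W$ be a submodule on which an open subgroup of $Q$ acts trivially.
  Then there is a submodule $A_1$ such that $A_1 \cap W = 0$ and
  $A/A_1$ is finitely generated over~$\Z_p$.
\end{lemma}

\begin{proof}
  The ring $\Z_p[[Q]]$ is Noetherian.  Factoring out a maximal
  submodule that meets $W$ trivially, we may assume that $W$ is
  essential in~$A$.  We show, by induction on $\dim Q$, that $A$ is
  then finitely generated over~$\Z_p$.  This is clear if $Q$ is finite.

  Otherwise choose a soluble uniform open normal subgroup $U$ that acts
  trivially on $W$ and in which all commutators are $p^2$th powers.  The
  isolator of the last non-zero derived term of the Lie lattice of $U$
  yields a normal subgroup $B \cong \Z_p^e$ of $Q$, with $e \ge 1$ and
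  $U/B$ uniform.  Extend a basis $g_1,\ldots,g_e$ of $B$ to a basis
  $g_1,\ldots,g_d$ of $U$.  Put $b_i = g_i-1$, $\Lambda = \Z_p[[U]]$
  and $I = b_1\Lambda + \cdots + b_e\Lambda$.

  The elements of $\Lambda$ are uniquely power series in the ordered
  monomials $b_1^{\alpha_1} \cdots b_d^{\alpha_d}$.  For the filtration
  by powers of the maximal ideal we have
  $\operatorname{gr} \Lambda = \F_p[X_0,\ldots,X_d]$, where $X_0$ and
  $X_i$ correspond to $p$ and $b_i$; see \cite[Chapter~7]{DDMS}.  The
  ideal $I^n$ consists of the series supported on monomials with
  $\alpha_1 + \cdots + \alpha_e \ge n$, so that
  $\operatorname{gr}(I^n) = (X_1,\ldots,X_e)^n$.  Thus
  $\bigoplus_n \operatorname{gr}(I^n)$ is Noetherian.  Each $I^n$ is
  complete, so generators can be lifted, and graded left ideals of the
  Rees ring $\bigoplus_n I^n$ are finitely generated.  The Artin--Rees
  argument now gives $W \cap I^n A \subseteq IW = 0$ for large~$n$.  As
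  $I^nA$ is $Q$-invariant, $I^nA=0$.

  Put $A^{(j)} = \{ a \in A \mid I^j a = 0\}$.  By induction, applied
  to $Q/B$, the module $A^{(1)}$ is finitely generated over~$\Z_p$.
  Multiplication by $b_1,\ldots,b_e$ embeds $A^{(j+1)}/A^{(j)}$ in
  $(A^{(j)}/A^{(j-1)})^e$.  Hence $A=A^{(n)}$ is finitely generated
  over~$\Z_p$.
\end{proof}

\begin{prop} \label{pro:pro-p}
  Let $G$ be a finitely generated virtually pro-$p$ group with an
  abelian normal subgroup $A$ such that $Q = G/A$ has finite rank.  If
  $\lvert G_w \rvert < 2^{\aleph_0}$, then $w(G)$ is finite.
\end{prop}

\begin{proof}
  We may assume that $w \ne 1$ and that $A$ is a pro-$p$ group.  Since
  pro-$p$ groups of finite rank are finitely presented, $A$ is a
  finitely generated $\Z_p[[Q]]$-module.  By (F2), $w(Q)$ is finite,
  and by Proposition~\ref{pro:structure}, $Q$ is virtually soluble.

  Let $W = w(G) \cap A$, an open subgroup of $w(G)$.  As $A$ is
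  Noetherian, $w(G)$ is the closed normal closure of finitely many
  $w$-values.  By (F1), it is centralised by an open subgroup.  Take
  $A_1$ as in Lemma~\ref{lem:AR}.  Then $G/A_1$ has finite rank, and
  $w(G)$ embeds in $w(G/A_1)$, which is finite by~(F2).
\end{proof}

%%%%%

\section{Noetherian tools} \label{sec:aux}

In this section all groups are abstract.  We use the following facts on
group rings; see \cite[Chapters~10 and~11]{Pa}.  The group ring of a
polycyclic-by-finite group over $\Z$ or over a field is Noetherian.  If
$\Gamma$ is finitely generated nilpotent and $k$ is a field, then every
ideal of $k\Gamma$ has a centralising sequence of generators, and
therefore has the Artin--Rees property.

The first lemma uses endomorphisms as scalars, an idea familiar from
finite basis theorems such as~\cite{Kr}.

\begin{lemma} \label{lem:endo}
  Let $F$ be free of finite rank, and let $R \trianglelefteq F$ with
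  $T=F/R$ virtually abelian.  Let $\cE$ be the monoid of endomorphisms
  of $F$ that induce the identity on~$T$, and let $c \in \mathbb N$.
  \begin{enumerate}
  \item[(i)] The $\cE$-invariant subgroups between $\gamma_{c+1}(R)$
    and $R$ satisfy the ascending chain condition.
  \item[(ii)] Let $Y_0 \trianglelefteq Y$ be $\cE$-invariant subgroups
    of $F$ with $Y \cap \gamma_{c+1}(R) \le Y_0$.  If $\cE$ acts
    trivially on $Y/Y_0$, then $Y/Y_0$ is polycyclic-by-finite.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Both claims follow once we know that each
  $\gamma_j(R)/\gamma_{j+1}(R)$ is a Noetherian $\Z\cE$-module.  Let
  $T_0$ be an abelian normal subgroup of finite index in $T$, and let
  $C$ be the ring of $T$-invariants in $\Z T_0$.  It is a finitely
  generated central subring of $\Z T$, and $M = R/R'$ is a finitely
  generated $C$-module.

  Let $\alpha \in C$ have augmentation~$1$.  Being central, $\alpha$
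  acts on $H^2(T,M)$ through its augmentation, hence trivially.  So
  multiplication by $\alpha$ on $M$ extends to an endomorphism of
  $F/R'$ inducing the identity on $T$, and this lifts to an element
  of~$\cE$.  On the quotient $\gamma_j(R)/\gamma_{j+1}(R)$ of
  $M^{\otimes j}$, that element is induced by $\alpha^{\otimes j}$.  Let
  $S \subseteq C^{\otimes j}$ be the subring generated by all these
  $\alpha^{\otimes j}$.  It suffices to show that $C^{\otimes j}$ is
  integral over $S$, for then $M^{\otimes j}$ is a finitely generated
  module over a finitely generated subring of~$S$.

  We use the valuative criterion.  Let $\varphi_1,\ldots,\varphi_j$ be
  homomorphisms from $C$ to a field with a valuation $\nu$, and suppose
  that $\nu(\prod_i \varphi_i(\alpha)) \ge 0$ for all $\alpha$ as above.
  Assume that $\nu(\varphi_i(t))<0$ for some $i$ and some $t \in C$, of
  augmentation $\varepsilon$ say.  Consider the residues of those
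  $\varphi_i(t)$ that have non-negative valuation.  Choose a monic
  $g \in \Z[X]$ that vanishes at each of these residues that is a root
  of some monic integer polynomial.  Then $f = 1 + (X-\varepsilon)g$ is
  monic, non-constant and vanishes at none of the residues.  So
  $\alpha = f(t)$ has augmentation $1$ and
  $\nu(\prod_i \varphi_i(\alpha))<0$, a contradiction.
\end{proof}

The next argument is the usual one for the identity component of a
group with a Noetherian topology; compare \cite{Br,HZ}.

\begin{lemma} \label{lem:topology}
  Let $X_1,\ldots,X_e$ be subsets of $\Z^m$, none of which contains a
  subgroup of finite index.  Suppose that every intersection of
  translates of $X_i$ equals a finite subintersection, for each~$i$.
  Then there is a subgroup $\Lambda^\circ$ of finite index with the
  following property.  For every finite $S \subseteq \Lambda^\circ$ and
  every subgroup $\Lambda$ of finite index in $\Lambda^\circ$, there is
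  $s \in \Lambda$ such that $s+S$ meets none of the~$X_i$.
\end{lemma}

\begin{proof}
  The translates of the $X_i$ form a subbasis for the closed sets of a
  translation-invariant Noetherian topology.  Some point, and hence
  every point, lies in only one irreducible component.  So the component
  $\Lambda^\circ$ containing $0$ is a subgroup of finite index.  By
  irreducibility, $\Lambda$ is dense in $\Lambda^\circ$.  Hence it is
  not covered by the finitely many proper closed subsets
  $(X_i - t) \cap \Lambda^\circ$, where $t \in S$.
\end{proof}

\begin{lemma} \label{lem:indep}
  Let $\cA$ be an algebra over a field $k$, and let
  $\Gamma \le \cA^\times$ be a finitely generated nilpotent group with
  centre contained in~$k$.  Let $P$ be a finitely generated nilpotent
  group.  Let $p_1,\ldots,p_m \colon P \to \Gamma$ be pointwise products
  of homomorphisms and their inverses, no two of which agree on a
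  subgroup of finite index.  Let $b_1,\ldots,b_m$ be elements of an
  $\cA$-module whose annihilators are closed under right multiplication
  by a subgroup of finite index in~$\Gamma$.  If
  $\sum_i p_i(a) b_i = 0$ for all $a \in P$, then
  $b_1 = \cdots = b_m = 0$.
\end{lemma}

\begin{proof}
  We first recall a fact that goes back to Zalesskii~\cite{Za}.  Let
  $\Lambda$ be a finitely generated torsion-free nilpotent group, and
  let $\chi \colon \mathrm Z(\Lambda) \to k^\times$ be an injective
  homomorphism.  Then
  \[
  k_\chi \Lambda = k\Lambda / ( z - \chi(z) \mid z \in \mathrm Z(\Lambda) )
  \]
  is a simple Noetherian domain.  Indeed, it is a twisted group algebra
  of the torsion-free nilpotent group $\Lambda/\mathrm Z(\Lambda)$,
  hence a Noetherian domain.  A central element is supported on the
  centre of this group, and the injectivity of $\chi$ then forces it to
  lie in~$k$.  Finally, every non-zero ideal contains a non-zero
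  central element.

  Let $\varphi_1,\ldots,\varphi_e$ be the homomorphisms that occur in
  the~$p_i$.  Replace $\Gamma$ by a torsion-free normal subgroup of
  finite index that stabilises the annihilators.  Its centre still lies
  in $k$, because a unipotent automorphism of finite order of a lattice
  is trivial.  Replace $P$ by a subgroup of finite index that all
  $\varphi_j$ map into the new $\Gamma$, and then factor out
  $\bigcap_j \ker \varphi_j$.

  Let $\Pi$ be the group of maps $P \to \Gamma$ generated by the
  $\varphi_j$ and the constants.  Form $\Lambda = \Pi \rtimes P$, where
  $P$ acts by right translation.  This group is finitely generated and
  torsion-free.  It is nilpotent by Hall's criterion, since $\Pi$ and
  $\Lambda/\Pi'$ are nilpotent.  If $\pi h$ is central, where
  $\pi \in \Pi$ and $h \in P$, then conjugating $\varphi_j$ and
  evaluating at $1$ gives $\varphi_j(h)=1$ for all~$j$.  So $h=1$, and
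  $\pi$ is a central constant.  Thus
  $\mathrm Z(\Lambda) = \mathrm Z(\Gamma)$.  Let $\chi$ be its
  inclusion in $k^\times$.

  The simple ring $k_\chi \Lambda$ acts, necessarily faithfully, on the
  space of maps $P \to \cA$.  So elements of $\Pi$ that are distinct
  modulo $\mathrm Z(\Gamma)$ are $k$-linearly independent as maps.  In
  particular, the span $\cR$ of $\Gamma$ in $\cA$ is isomorphic to
  $k_\chi\Gamma$.  Since $p_i(1)=1$, the maps $p_i \gamma$, where
  $\gamma$ runs over a transversal of $\mathrm Z(\Gamma)$, are
  independent.  Hence the columns of the matrix $(p_i(a))_{a,i}$ are
  right linearly independent over $\cR$, and over its division ring of
  fractions.  So the rows span the full left row space.  Clearing
  denominators, we see that each $b_i$ is annihilated by a non-zero
  element of~$\cR$.  Its annihilator in the simple ring $\cR$ is a
  two-sided ideal, whence $b_i=0$.
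\end{proof}

\begin{lemma} \label{lem:large}
  Fix $c \in \mathbb N$, a polycyclic-by-finite group $\Pi$, maps
  $\pi_1,\ldots,\pi_\ell \colon \Z \to \Pi$ and signs
  $\varepsilon_1,\ldots,\varepsilon_\ell$.  There are a non-empty finite
  set $S_0 \subseteq \Z$ and a function $b \colon \Z \to \mathbb N$ with
  the following property.  Let $\Pi$ act by automorphisms on a group
  $H$, let $E$ be a finite $q$-group with $\gamma_{c+1}(E)$ abelian, and
  let $\beta_1,\ldots,\beta_\ell \colon H \to E$ be homomorphisms.  Put
  \[
  f_t(h) = \prod\nolimits_{k=1}^{\ell}
  \beta_k(\pi_k(t) h)^{\varepsilon_k}
  \qquad \text{for $t \in \Z$ and $h \in H$.}
  \]
  If $f_t$ is identically $1$ for all $t \in S_0$, then so is $f_s$ for
  every $s \in \Z$ with $b(s)<q$.
\end{lemma}

\begin{proof}
  Write
  $\log (e^{\varepsilon_1X_1} \cdots e^{\varepsilon_\ell X_\ell}) =
  \sum_j \lambda_j(X)$, where $\lambda_j$ is a rational Lie polynomial
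  of degree $j$ in $X = (X_1,\ldots,X_\ell)$.  Finitely generated
  abelian-by-nilpotent Lie algebras satisfy the maximal condition on
  ideals.  So there is $m$ such that, in any rational Lie algebra with
  $\gamma_{c+1}$ abelian, $\lambda_1(X) = \cdots = \lambda_m(X) = 0$
  implies $\lambda_j(X)=0$ for all~$j$.

  Consider the free rational Lie algebra on symbols $X^{(i)}_{k,\pi}$,
  with $i \le m$, $k \le \ell$ and $\pi \in \Pi$.  For $j \le m$, let
  $\mu_j(t)$ be the full linearisation of $\lambda_j$, evaluated at the
  $j$ tuples $(X^{(i)}_{k,\pi_k(t)})_k$, $1 \le i \le j$.  The part of
  the Lie algebra that is multilinear in the superscripts $1,\ldots,j$
  is a finitely generated right $\Q[\Pi^j]$-module, where
  $(\sigma_1,\ldots,\sigma_j)$ sends $X^{(i)}_{k,\pi}$ to
  $X^{(i)}_{k,\pi\sigma_i}$.  It is Noetherian, so we can choose $S_0$
  such that, for each $j \le m$, the elements $\mu_j(t)$ with
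  $t \in S_0$ generate the same submodule as all the $\mu_j(t)$.

  Fix $s$.  There is a finite set $\Sigma \subseteq \Pi$, containing
  $1$, such that each $\mu_j(s)$ is a rational combination of the
  elements $\mu_j(t)\sigma$ with $t \in S_0$ and $\sigma \in \Sigma^j$.
  Let $Y$ be the group with the finitely many generators
  $y_{k,\pi_k(t)\sigma}$, for $k \le \ell$, $t \in S_0 \cup \{s\}$ and
  $\sigma \in \Sigma$, subject to $\gamma_{c+1}(Y)$ being abelian and to
  the relations
  \begin{equation} \label{equ:rel}
    \prod\nolimits_k \omega\big( (y_{k,\pi_k(t)\sigma})_{\sigma \in
      \Sigma} \big)^{\varepsilon_k} = 1
  \end{equation}
  for all $t \in S_0$ and all $\omega$ in the free group on~$\Sigma$.
  Under the hypothesis of the lemma, each $h \in H$ gives a homomorphism
  $Y \to E$, $y_{k,\pi} \mapsto \beta_k(\pi h)$.  It sends
  $y = \prod_k y_{k,\pi_k(s)}^{\varepsilon_k}$ to $f_s(h)$.  So it
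  suffices to show that $y$ vanishes in all finite $q$-quotients of $Y$,
  for large~$q$.

  Consider a torsion-free nilpotent quotient of $Y$, and put
  $X_{k,\pi} = \log y_{k,\pi}$ in its rational Lie algebra.  The left
  hand side of \eqref{equ:rel} is polynomial in the Mal'cev coordinates
  of $\omega$, so the relation persists for $\omega$ in the Mal'cev
  completion.  Taking $\log \omega$ to be linear in the logarithms of
  the generators, we get
  \[
  \sum\nolimits_j \lambda_j \Big( \big( \sum\nolimits_{\sigma \in \Sigma}
  a_\sigma X_{k,\pi_k(t)\sigma} \big)_k \Big) = 0
  \qquad \text{for all $a_\sigma \in \Q$ and $t \in S_0$.}
  \]
  Comparing coefficients shows that the elements $\mu_j(t)\sigma$ vanish
  under $X^{(i)}_{k,\pi} \mapsto X_{k,\pi}$.  Hence so does $\mu_j(s)$,
  which specialises to $j!\,\lambda_j((X_{k,\pi_k(s)})_k)$.  By the
  choice of $m$, the element $y$ is trivial in our quotient.

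  Thus $y$ has finite order in every nilpotent quotient of~$Y$.  Let
  $v = y^{n_1}$, with $n_1 \ge 1$, lie in $V = \gamma_{c+1}(Y)$, and let
  $\Delta$ be the augmentation ideal of $\Q[Y/V]$.  The image of $v$ in
  the finitely generated module $V \otimes \Q$ lies in
  $\Delta^i (V \otimes \Q)$ for all~$i$.  By the Artin--Rees property,
  it lies in $\Delta v$.  So $(n_2 - \delta) v = 0$ in $V$, for some
  $n_2 \ge 1$ and some $\delta \in \Z[Y/V]$ of augmentation~$0$.  In a
  finite $q$-quotient of $Y$, the element $\delta$ acts nilpotently on
  the image of~$V$.  Hence $b(s) = n_1n_2$ will do.
\end{proof}

%%%%%

\section{Identities of modules} \label{sec:modules}

Throughout this section, $Q$ is a profinite group of finite rank with
normal subgroups $N \le K_0$ such that $K_0$ is open, $T = K_0/N$ is
abelian and $N$ is nilpotent of class at most~$c$.  We fix a
non-principal ultrafilter on $\mathbb N$; limits and the phrase `almost
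all $n$' refer to it.  Let $(q_n)$ be a sequence of primes that is
constant or tends to infinity.  We often suppress the index~$n$.  We
write $N = N_q \times N_{q'}$ for the decomposition into pro-$q$ and
pro-$q'$ parts, and $h^s = h_1^{s_1} \cdots h_m^{s_m}$ for
$s \in \Z^m$.

\begin{lemma} \label{lem:Baire}
  Let $\Omega \subseteq Q^r$ be a dense open union of cosets of $N^r$,
  and let $x \in Q^r$.
  \begin{enumerate}
  \item[(i)] There is $h \in K_0^r$ with $xh^t \in \Omega$ for all
    integers $t \ne 0$.
  \item[(ii)] For a prime $q$, there are a $q'$-element $h_0$ and
    $q$-elements $h_1,\ldots,h_m$ of $K_0^r$, where $m \ge 1$, such that
    $h_1,\ldots,h_m$ generate the Sylow $q$-subgroup of $T^r$ and
    $xh^sh_0^t \in \Omega$ whenever $s \ne 0$ and $t \ne 0$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We work in the finitely generated abelian group $T^r$.  The
  homomorphisms $h \mapsto h^t$ and $(h_0,\ldots,h_m) \mapsto h^sh_0^t$
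  have open image, so they are open maps.  For large $m$, the generating
  $m$-tuples of the Sylow $q$-subgroup form a non-empty open set.  Now
  apply Baire's theorem.
\end{proof}

Fix $D = \sum_i \kappa_i u_i \in \Z F_r$, with $\kappa_i \in \Z$ and
$u_i \in F_r$, and finite $Q$-modules $V_n$ of $q_n$-power order.  A
sequence $y = (y_n)$ in $Q^r$ is \emph{null} if, for almost all $n$, we
have $D(z)V_n=0$ for all $z \in y_nN^r$.

\begin{prop} \label{pro:module}
  Let $\Omega \subseteq Q^r$ be a dense open union of cosets of~$N^r$.
  If every sequence with limit in $\Omega$ is null, then every sequence
  is null.
\end{prop}

This follows from the next lemma, whose proof occupies the rest of the
section.

\begin{lemma} \label{lem:key}
  Let $y$ be a sequence in $Q^r$, and let $h_1,\ldots,h_m$ be sequences
  in $K_0^r$, where $m \ge 1$.  Suppose that one of the following holds:
  \begin{enumerate}
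  \item[(a)] $m=1$, and the $n$th term of $h_1$ is a $q_n'$-element;
  \item[(b)] $q$ is constant, and $h_1,\ldots,h_m$ are constant
    $q$-elements that generate the Sylow $q$-subgroup of~$T^r$.
  \end{enumerate}
  If $yh^s$ is null for all $s \in \Z^m \smallsetminus \{0\}$, then $y$
  is null.
\end{lemma}

\begin{proof}[Proof of Proposition~{\rm\ref{pro:module}}]
  Let $y$ have limit~$x$.  If $q_n \to \infty$, take $h$ as in
  Lemma~\ref{lem:Baire}(i).  Its $q_n'$-parts converge to $h$, so case
  (a) of Lemma~\ref{lem:key} shows that $y$ is null.  If $q$ is
  constant, take $h_0,\ldots,h_m$ as in Lemma~\ref{lem:Baire}(ii).  By
  case (a), $yh^s$ is null for all $s \ne 0$.  By case (b), $y$ is null.
\end{proof}

Below, $K$ and $K'$ denote open normal subgroups of $Q$ contained
in~$K_0$.  We put $N[K] = N \cap K$ and $M[K] = N_{q'} \cap K$.  If $q$
is constant, we require in addition that these subgroups centralise the
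Frattini quotient of the normal Sylow $q$-subgroup of $K_0/N_{q'}$.
This holds for all sufficiently small~$K$.  By coprime action it
ensures, for constant $q$, that
\begin{equation} \label{equ:direct}
  \begin{gathered}
    K/M[K] \text{ is the direct product of a pro-$q$ and a pro-$q'$
      group,}\\
    \text{and the $q'$-elements of $K$ centralise } N_q.
  \end{gathered}
\end{equation}

\begin{proof}[Proof of Lemma~{\rm\ref{lem:key}}]
  Suppose that $y$ is not null.  Changing $y_n$ within $y_nN^r$, we may
  assume that $D(y_n) V_n \ne 0$ for almost all~$n$.  We shall isolate
  a partial sum $D_B$ of $D$ and find a null sequence at which $D_B$
  does not vanish, although it is independent of the other terms.

  \step{Step 1. Choice of the partial sum.}
  As $M[K]$ is a pro-$q'$ group, $V_n$ is the direct sum of homogeneous
  components, indexed by simple $\F_q[M[K]]$-modules.  The projection
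  $e$ onto a non-zero component is given by a central idempotent in the
  group ring over $\Z_q$ of a finite quotient of $M[K]$.  Let $Z$ be the
  kernel of the action of $M[K]$ on~$eV_n$.

  For $K' \le K$, call $u \in F_r$ \emph{$Z$-flat at $z$ at level $K'$}
  if $p_u(a,z) \in Z$ for all $a \in M[K']^r$.  This depends only on the
  coset of $z$ modulo $N_q^r M[K']^r$, because $N_q$ centralises
  $N_{q'}$ and $p_u(a,a'z) = p_u(aa',z)\,p_u(a',z)^{-1}$.  It is
  equivalent to $p_u(a,z) \in ZN_q$ for all $a \in N[K']^r$.

  Conjugating $z$ by an element of $M[K]$ multiplies it by an element of
  $M[K]^r$.  So, if $u$ is $Z$-flat at $z$ at level $K$, then $u(z)$
  lies in
  \[
  C(Z) = \{ g \in Q \mid [g,M[K]] \le Z \}.
  \]
  This subgroup contains $ZN_q$, normalises $Z$ and commutes with~$e$.
  It follows that the words that are $Z$-flat at $z$ at level $K$ form
  a subgroup of~$F_r$.

  Consider a choice of $K$ and projections $e_n$, with kernels $Z_n$,
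  such that $e_nD(y_n) \ne 0$ for almost all~$n$.  Write $i \sim j$ if,
  for every $s$ in some subgroup of finite index in $\Z^m$, the word
  $u_j^{-1}u_i$ is $Z_n^{u_j(y_n)}$-flat at $yh^s$ at level $K$ for
  almost all~$n$.  Taking $s=0$, we see that this implies
  $Z_n^{u_i(y_n)} = Z_n^{u_j(y_n)}$.  Hence $\sim$ is an equivalence
  relation.  Choose $K$ and $(e_n)$ so that $\sim$ is maximal.

  Some class $B$ has $e_n D_B(y_n) \ne 0$ for almost all $n$, where
  $D_B = \sum_{i \in B} \kappa_i u_i$.  Fix $j \in B$.  Replace $D$ by
  $u_j^{-1}D$ and $e_n$ by $e_n^{u_j(y_n)}$.  Then $u_j=1$, and
  \[
  f_n(z) = e_n D_B(z) \in \operatorname{Hom}(V_n,e_nV_n)
  \]
  satisfies $f_n(y_n) \ne 0$ for almost all~$n$.  From now on, flat
  means $Z_n$-flat.  For $K' \le K$, let $X_i(K')$ be the set of those
  $s \in \lvert Q:K' \rvert \Z^m$ for which $u_i$ is flat at $yh^s$ at
  level $K'$, for almost all~$n$.

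  For $i \in B$, the set $X_i(K)$ contains a subgroup of finite index.
  For $i \notin B$, no set $X_i(K')$ does.  Indeed, in the notation used
  before the replacement, there are projections $e'$ for $M[K']$ with
  $ee'D(y) \ne 0$.  Then $e'D(y) \ne 0$, and the kernel belonging to
  $e'$ contains $Z \cap M[K']$.  So $K'$ and $e'$ would give a strictly
  larger relation.

  \step{Step 2. A generic model.}
  Fix $K' \le K$ and a multiple $k$ of $\lvert Q : K' \rvert$.  Consider
  only those $n$ for which $y_n$ is congruent to $\lim y_n$ modulo
  $(K')^r$.  Let $F$ be free on the entries of $r$-tuples
  $a, x, g_1,\ldots,g_m$.  Let $F_1$ be the kernel of the map
  $F \to Q/K'$ given by $x \mapsto y_n$ and $a,g_j \mapsto 1$.  Let $R$
  be the normal closure of $F_1'$ and the entries of $a$, and define
  $\cE$ as in Lemma~\ref{lem:endo}.  For $s \in k\Z^m$, call a
  homomorphism $\varphi \colon F \to Q$ \emph{$(n,s)$-admissible} if
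  \[
  \varphi(a) \in N[K']^r, \qquad \varphi(x) \in yh^s N[K']^r, \qquad
  \varphi(g_j) \in h_j^k N[K']^r,
  \]
  where the $n$th terms of the sequences are meant.  Then
  $\varphi(R) \le N[K']$, so $\varphi$ kills $\gamma_{c+1}(R)$, and
  $\varphi \circ \sigma$ is again $(n,s)$-admissible for all
  $\sigma \in \cE$.

  The word $u_i$ is flat at $yh^{s+kt}$ at level $K'$ if and only if all
  $(n,s)$-admissible maps send the element $p_{u_i}(a,xg^t)$ of $R$ into
  $Z_nN_q$.  Hence Lemma~\ref{lem:endo}(i) shows that every
  $S \subseteq \Z^m$ has a finite subset $S_0$, independent of $n$ and
  $s$, such that flatness at $yh^{s+kt}$ for all $t \in S_0$ implies
  the same for all $t \in S$.

  This has two consequences.  First, in the lattice $k\Z^m$, every
  intersection of translates of $X_i(K') \cap k\Z^m$ equals a finite
  subintersection.  Second, there is a multiple $k_0$ of
  $\lvert Q:K \rvert$ such that, for almost all $n$, the words $u_i$
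  with $i \in B$ are flat at level $K$ on all the \emph{fibres}
  \[
  \mathcal F_n(s) = yh^s N[K]^r, \qquad s \in k_0\Z^m.
  \]
  We discard the remaining~$n$.  On these fibres, $f_n(z)$ depends only
  on $z$ modulo $M[K]^r$, and $u_i(z) \in C(Z_n)$ for $i \in B$.

  \step{Step 3. The map $f_n$ is often non-zero.}
  We prove the following claim.

  \smallskip
  \noindent $(\ast)$ \emph{For every multiple $k$ of $k_0$ there are a
    finite set $S_1 \subseteq k\Z^m$ and a subgroup $\Lambda$ of finite
    index in $k\Z^m$ such that, for each $s \in \Lambda$ and almost all
    $n$, the map $f_n$ is not identically zero on
    $\bigcup_{t \in S_1} \mathcal F_n(s+t)$.}

  \step{Case (a).}
  We use Step~2 with $K'=K$, and we put $\Lambda = k\Z$.  Let $Y \le F$
  be generated by the elements $\sigma(u_i(xg^t))$, with $i \in B$,
  $t \in \Z$ and $\sigma \in \cE$.  Every $(n,s)$-admissible map sends
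  $Y$ into $C(Z_n)$.  Let $Y_0$ consist of those elements of $Y$ that,
  for all $n$ and $s$, are sent into $Z_nN_{q_n}$ by all
  $(n,s)$-admissible maps.  Then $Y_0 \trianglelefteq Y$ is
  $\cE$-invariant and contains $Y \cap \gamma_{c+1}(R)$.  By flatness,
  $\cE$ acts trivially on $Y/Y_0$.  So $Y/Y_0$ is polycyclic-by-finite,
  by Lemma~\ref{lem:endo}(ii).  Let $\Pi_1 \le Y/Y_0$ be generated by
  the images $\pi_i(t)$ of the elements $u_i(x)^{-1}u_i(xg^t)$, for
  $i \in B$ and $t \in \Z$.  Let $\Pi_2$ be the subgroup of the finitely
  generated abelian group $F_1/R$ generated by the images $\tau_v(t)$ of
  the elements $v(x)^{-1}v(xg^t)$, for $v \in F_r$ and $t \in \Z$.

  Fix $n$ and $s \in k\Z$.  Let $L$ be a Hall $q'$-subgroup of the
  soluble group~$K$.  Then $N[K]L$ is normal in~$Q$.  By the Frattini
  argument, $\mathcal F_n(s)$ contains a tuple $\tilde y$ whose entries
  normalise~$L$.  Also $h_1^kN[K]^r$ contains a tuple
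  $\tilde h \in L^r$.  An admissible map with $x \mapsto \tilde y$ and
  $g \mapsto \tilde h$ sends all $v(x)^{-1}v(xg^t)$ into~$L$.  Since
  $L \cap Z_nN_q = Z_n$ and $L \cap N[K] = M[K]$, it induces
  homomorphisms
  \[
  \Pi_1 \to (L \cap C(Z_n))/Z_n \qquad \text{and} \qquad
  \Pi_2 \to L/M[K].
  \]
  So $\Pi_1$ acts on $e_nV_n$, and $\Pi_2$ acts on $N_q \cap K$.  The
  map $f_n$ vanishes on $\mathcal F_n(s+kt)$ if and only if
  \begin{equation} \label{equ:fibre}
    \sum\nolimits_{i \in B} \kappa_i \, p_{u_i}(a,\tilde y \tilde h^t)\,
    u_i(\tilde y)\, \pi_i(t)\, \xi = 0
  \end{equation}
  for all $a \in (N_q \cap K)^r$ and $\xi \in e_nV_n$.  By
  \eqref{equ:p}, the element $p_{u_i}(a,\tilde y \tilde h^t)$ is a
  product of factors
  $( v(\tilde y)\, (\tau_v(t) a_j)\, v(\tilde y)^{-1} )^{\pm 1}$.

  If $q$ is constant, then $\Pi_2$ acts trivially,
  by~\eqref{equ:direct}.  Choose a finite set $S_0 \subseteq \Z$ such
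  that the vectors $(\pi_i(t))_{i \in B}$ with $t \in S_0$ generate the
  same right $\Z\Pi_1$-module as all such vectors.  Then
  \eqref{equ:fibre} for $t \in S_0$ implies \eqref{equ:fibre} for
  all~$t$.

  If $q_n \to \infty$, let $\Pi = \Pi_1 \times \Pi_2$ act on
  $H = e_nV_n \times (N_q \cap K)^r$.  Let $E$ be the semidirect product
  of $e_nV_n$ with the group induced on it by~$N_q$.  The left hand side
  of \eqref{equ:fibre}, written as a product of conjugates in $E$, has
  the form considered in Lemma~\ref{lem:large}.  The signs and the maps
  $\Z \to \Pi$ do not depend on $n$ or~$s$.  Let $S_0$ be the set given
  by that lemma.  For almost all $n$, \eqref{equ:fibre} for $t \in S_0$
  implies \eqref{equ:fibre} for $t = -s/k$.

  As $f_n(y_n) \ne 0$, claim $(\ast)$ holds with $S_1 = kS_0$ in both
  situations.

  \step{Case (b).}
  Let $P$ be a Sylow $q$-subgroup of~$K$.  Then $PM[K]$ is normal
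  in~$Q$.  Multiplying $y_n$ by an element of $M[K]^r$ changes neither
  the fibres nor $f_n(y_n)$, so we may assume that the entries of $y_n$
  normalise~$P$.  Put $\bar y = \lim y_n$.  By \eqref{equ:direct}, the
  normaliser of $P$ in $K$ is $P \times J$ for a pro-$q'$ group~$J$.  So
  for almost all $n$ we have $y_n = \bar y l_n z_n$ with $l_n \in J^r$
  and $z_n \in P^r$, and $z_n \to 1$.  For $z \in P^r$ put
  $\rho_i(z) = u_i(\bar y)^{-1} u_i(\bar y z) \in P$.  Then
  \begin{equation} \label{equ:Iwasawa}
    f_n(y_nz) = e_n \sum\nolimits_{i \in B} \kappa_i \, u_i(\bar y l_n)\,
    \rho_i(z_n z).
  \end{equation}

  The closed subgroup generated by $h_1^k,\ldots,h_m^k$ and $N[K]^r$
  equals $\mathbf P M[K]^r$ for an open subgroup $\mathbf P$ of~$P^r$.
  Consider the right $\Z_q[[P]]$-module generated by the vectors
  $\rho(z) = (\rho_i(z))_{i \in B}$, for $z \in \mathbf P$.  As
  $\Z_q[[P]]$ is Noetherian, it is generated by finitely many of them,
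  say by $\rho(z^{(1)}),\ldots,\rho(z^{(\nu)})$.  By continuity and
  Nakayama's Lemma, there is an open normal subgroup $\mathbf P_0$ of
  $\mathbf P$ such that each $z^{(j)}$ may be replaced here by any
  element of $z^{(j)}\mathbf P_0$.

  Choose $t_j \in k\Z^m$ such that $h^{t_j}N[K]^r$ meets
  $z^{(j)}\mathbf P_0$.  Put $S_1 = \{t_1,\ldots,t_\nu\}$ and
  $\Lambda = \{ s \in k\Z^m \mid h^s \in \mathbf P_0 N[K]^r \}$.  Let
  $s \in \Lambda$.  For almost all $n$ we have $z_n \in \mathbf P_0$,
  and then $\mathcal F_n(s+t_j)$ contains a point $y_nz$ with
  $z_nz \in z^{(j)}\mathbf P_0$.  If $f_n$ vanished at these $\nu$
  points, then \eqref{equ:Iwasawa} would give $f_n(y_n)=0$.  This
  proves~$(\ast)$.

  \step{Step 4. A generic null sequence.}
  Let $K' \le K$.  By Steps~1 and~2, Lemma~\ref{lem:topology} applies to
  the traces of $\{0\}$ and of the sets $X_i(K')$, $i \notin B$, on the
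  lattice $k_0 \lvert Q:K' \rvert \Z^m$.  Use $(\ast)$ for a $k$ with
  $k\Z^m \subseteq \Lambda^\circ$.  We obtain a non-zero $t \in k\Z^m$,
  lying in none of these sets, such that $f_n$ is not identically zero
  on $\mathcal F_n(t)$ for almost all~$n$.  Thus there is a sequence
  $z = (z_n)$, with $z_n \in \mathcal F_n(t)$ congruent to $yh^t$ modulo
  $N_q^r$, such that for almost all $n$:
  \begin{enumerate}
  \item[(1)] $D$ annihilates $V_n$ at all points of $z_nN^r$, and
    $f_n(z_n) \ne 0$;
  \item[(2)] for $i \in B$, the word $u_i$ is flat at $z_n$ at level
    $K$;
  \item[(3)] for $i \notin B$, the word $u_i$ is not flat at $z_n$ at
    level~$K'$.
  \end{enumerate}
  Let $K'$ run through a descending base $K_1 \ge K_2 \ge \ldots$ of
  neighbourhoods of~$1$.  For each $n$, use the largest $j \le n$ for
  which the $n$th term of the $j$th sequence satisfies (1)--(3).  This
  yields a single sequence $z$ such that, for every $K' \le K$,
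  conditions (1)--(3) hold for almost all~$n$.

  \step{Step 5. Independence.}
  Put $p_i(a) = p_{u_i}(a,z_n)$.  Place $i$ and $j$ in the same class
  if, for some $K' \le K$ and almost all $n$, the maps $p_i$ and $p_j$
  agree modulo $Z_n$ on $M[K']^r$.  By (2) and (3), one of the classes
  is~$B$.  Fix one $K'$ that serves for all classes.  For a class
  $\beta$, choose $j \in \beta$ and put $p_\beta = p_j$ and
  $b_\beta = e_n \sum_{i \in \beta} \kappa_i u_i(z_n)$.  By (1),
  \begin{equation} \label{equ:relation}
    \sum\nolimits_\beta p_\beta(a)\, b_\beta = 0 \qquad \text{for all
      $a \in M[K']^r$.}
  \end{equation}
  If $g \in M[K']$ and $gz_ng^{-1} = az_n$, then
  $g b_\beta g^{-1} = p_\beta(a) b_\beta$ and
  $p_\beta(a) = g\, u_j(z_n)\, g^{-1} u_j(z_n)^{-1}$.  Hence
  \begin{equation} \label{equ:normal}
    b_\beta M[K'] = M[K']\, b_\beta.
  \end{equation}

  Let $U_n \le \operatorname{Hom}(V_n,e_nV_n)$ be the $M[K]$-submodule
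  generated by the~$b_\beta$.  It is non-zero, since
  $b_B = f_n(z_n)$.  The quotient $U_n/qU_n$ is a module for the simple
  algebra $\cA_n$ induced by $\F_q[M[K]]$ on the chosen simple module.
  By \eqref{equ:normal}, $M[K']$ also acts on $U_n/qU_n$ from the right,
  and the annihilator in $\cA_n$ of the image of $b_\beta$ is closed
  under right multiplication by $M[K']$.

  Let $\cA$ be the ultraproduct of the $\cA_n$, an algebra over the
  ultraproduct $k^*$ of their centres.  Map $N[K]$ to $\cA^\times$ by
  taking $q_n'$-parts.  Let $P$ be a dense finitely generated abstract
  subgroup of $N[K']^r$.  By \eqref{equ:p}, the $p_\beta$ induce
  products of homomorphisms $P \to \cA^\times$ and their inverses.  Let
  $\Gamma$ be generated by the images of these homomorphisms and by the
  image of a finite topological generating set of $N[K]$.  Then $\Gamma$
  is finitely generated and nilpotent.  Its centre lies in $k^*$,
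  because that generating set generates each algebra~$\cA_n$.  The
  elements of $\Gamma$ that are represented by sequences in $M[K']$ form
  a subgroup of finite index.

  Suppose that $p_\beta$ and $p_\gamma$ agree, as maps to $\Gamma$, on a
  subgroup $P_0$ of finite index in~$P$.  By the maximal condition in a
  free nilpotent group of class $c$ and finite rank, there is a finite
  subset of $P_0$, independent of $n$, such that agreement modulo $Z_n$
  on this subset implies agreement modulo $Z_n$ on~$P_0$.  So, for
  almost all $n$, the two maps agree modulo $Z_n$ on the $q_n'$-part of
  the closure of~$P_0$.  This closure is open in $N[K']^r$, whence
  $\beta = \gamma$.

  Now Lemma~\ref{lem:indep} applies to \eqref{equ:relation} in the
  ultraproduct of the modules $U_n/qU_n$.  It shows that, for almost all
  $n$, all $b_\beta$ lie in $qU_n$.  Then $U_n = qU_n$, so $U_n=0$.
  This contradiction completes the proof.
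\end{proof}

%%%%%

\section{Abelian-by-(finite rank) groups and specific words}
\label{sec:end}

We now prove the two remaining statements of the introduction.

\begin{proof}[Proof of Theorem~{\rm\ref{thm:B}}]
  Let $w \ne 1$, and let $G$ be virtually abelian-by-(finite rank) with
  $\lvert G_w \rvert < 2^{\aleph_0}$.  Intersecting finitely many
  conjugates, we find an abelian normal subgroup $A$ of $G$ such that
  $Q=G/A$ has finite rank.  Take $N \le K_0 \le Q$ as in
  Proposition~\ref{pro:structure}, and let $\widetilde N$ and
  $\widetilde K$ be their preimages in~$G$.  By
  Propositions~\ref{pro:criterion} and~\ref{pro:pro-p}, it suffices to
  exclude a degenerate sequence $(G_n)$.  A subscript $n$ will indicate
  images in~$G_n$.

  We may assume that $w$ is a law in every proper quotient of~$G_n$.
  Then $W_n = w(G_n)$ is the unique minimal normal subgroup of~$G_n$.
  For large $n$, the soluble group $\widetilde K_n$ is non-trivial, so
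  $W_n$ is a $q_n$-group for some prime~$q_n$.  Thus
  $\mathrm O_{q'}(G_n) = 1$, and $A_n$ is a $q$-group.  Passing to a
  subsequence, we may assume that $(q_n)$ is constant or tends to
  infinity.  Let $\Omega_1$ be the set that Lemma~\ref{lem:saturate}
  provides for~$\widetilde N$.

  For $a \in A^r$, formula \eqref{equ:p} reads
  $p_w(a,z) = \sum_j D_j(z)a_j$, where $D_j \in \Z F_r$ are the Fox
  derivatives of~$w$.  If $w$ vanishes in $G_n$ on a coset of
  $\widetilde N^r$, then all $D_j$ annihilate $A_n$ on that coset.
  Apply Proposition~\ref{pro:module} with $V_n=A_n$ and the image of
  $\Omega_1$ in~$Q^r$.  It shows that, for almost all $n$, the map $w$
  is constant on every coset of $A_n^r$ in~$G_n^r$.  We consider only
  such~$n$.

  Let $O$ be a Hall $q'$-subgroup of the preimage in $G_n$ of
  $\mathrm O_{q'}(G_n/A_n)$.  Then
  $A_n = \mathrm C_{A_n}(O) \times [A_n,O]$, and both factors are normal
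  in~$G_n$.  Suppose that $O \ne 1$.  Then $O$ is not normal, so
  $[A_n,O] \ne 1$ and therefore $\mathrm C_{A_n}(O)=1$.  By the Frattini
  argument, $\mathrm N_{G_n}(O)$ is a complement to~$A_n$.  It satisfies
  the law $w$, being isomorphic to a proper quotient.  Hence so does
  $G_n$, which is absurd.  Thus
  \begin{equation} \label{equ:Oq}
    \mathrm O_{q'}(G_n/A_n) = 1.
  \end{equation}

  \smallskip

  First suppose that $q$ is constant.  By \eqref{equ:direct}, some open
  normal subgroup $K$ of $Q$ has a normal Hall $q'$-subgroup.  By
  \eqref{equ:Oq}, the preimage of $K$ in $G$ maps onto a $q$-subgroup of
  each~$G_n$.  Choose a finitely generated subgroup $H$ with $HA=G$.
  The image $\bar H$ of $H$ in $\prod_n G_n$ is virtually pro-$q$, so
  $w(\bar H)$ is finite by Proposition~\ref{pro:pro-p}.  As
  $\Omega_1 \cap H^r$ is dense in $H^r$, each of the finitely many
  $w$-values in $\bar H$ is attained at a point of~$\Omega_1$.  Hence
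  $w$ is a law in $H_n$ for large~$n$.  Since $G_n = H_nA_n$, it is a
  law in $G_n$, a contradiction.

  \smallskip

  Now suppose that $q_n \to \infty$.  By \eqref{equ:Oq},
  $\widetilde N_n$ is a $q$-group, and a Hall $q'$-subgroup $L$ of
  $\widetilde K_n$ is abelian.  Choose $y_n \in G^r$ with $w(y_n) \ne 1$
  in~$G_n$.  As in the proof of Proposition~\ref{pro:module},
  Lemma~\ref{lem:Baire}(i) yields $q_n'$-elements
  $h_n \in \widetilde K^r$ with the following property: for each
  $t \ne 0$, the word $w$ vanishes in $G_n$ on $y_nh_n^t\widetilde N^r$
  for almost all~$n$.

  Let $F$ be free on two $r$-tuples $x$ and $g$, and let $F_1$ be the
  kernel of the map $F \to G/\widetilde K$ given by
  $x \mapsto \lim y_n$ and $g \mapsto 1$.  Let $\Pi \le F_1/F_1'$ be
  generated by the images $\tau_v(t)$ of the elements
  $v(x)^{-1}v(xg^t)$, for $v \in F_r$ and $t \in \Z$.

  Fix $s \in \Z$ and work in~$G_n$.  By the Frattini argument, there is
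  $\tilde y \in y_nh_n^s\widetilde N_n^r$ with entries normalising~$L$.
  Choose also $\tilde h \in L^r \cap h_n\widetilde N_n^r$.  For almost
  all $n$, the substitution $x \mapsto \tilde y$, $g \mapsto \tilde h$
  induces a homomorphism
  $\Pi \to L\widetilde N_n/\widetilde N_n \cong L$.  Moreover,
  $w(\tilde y)^{-1} w(\tilde y \tilde h^t) \in L \cap W_n = 1$, so that
  \[
  w(a \tilde y \tilde h^t) = p_w(a,\tilde y \tilde h^t)\, w(\tilde y)
  \qquad \text{for $a \in \widetilde N_n^r$ and $t \in \Z$.}
  \]
  By \eqref{equ:p}, the maps $a \mapsto p_w(a,\tilde y \tilde h^t)$ have
  the form considered in Lemma~\ref{lem:large}, with
  $E = \widetilde N_n$, $H = E^r$ and the maps
  $\tau_v \colon \Z \to \Pi$.  The resulting set $S_0$ does not depend
  on $n$ or $s$, so we may choose $s$ with $0 \notin s+S_0$.  For almost
  all $n$, we then have $w(\tilde y)=1$, and
  $p_w(\cdot,\tilde y \tilde h^t)$ is identically $1$ for $t \in S_0$.
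  By Lemma~\ref{lem:large}, the same holds for $t=-s$.  Hence
  $w(y_n)=1$ in $G_n$, a final contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~{\rm\ref{cor:words}}]
  Let $G$ be a profinite group with
  $\lvert G_w \rvert < 2^{\aleph_0}$.  For some $c$, the multilinear
  commutator word $w_0=[\gamma_c,\gamma_c]$, in $2c$ distinct variables,
  lies in $w(F)$.  So it is a product of finitely many $w$-values and
  their inverses, and $\lvert G_{w_0} \rvert < 2^{\aleph_0}$.  By
  \cite[Theorem~1.1]{DKS}, the group $w_0(G)$ is finite.
  Theorem~\ref{thm:A} applies to $G/w_0(G)$, and hence $w(G)$ is finite.

  If $w=[u,v]$ is as in the statement, then $w(F) = [u(F),v(F)]$
  contains $[\gamma_c(F),\gamma_c(F)]$ for large~$c$.  The two examples
  arise because groups of exponent $3$ and $2$-Engel groups are
  nilpotent.
\end{proof}

%%%%%

\begin{thebibliography}{99}

\bibitem{AS} C.~Acciarri and P.~Shumyatsky, \emph{Varieties of groups
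    and the problem on conciseness of words}, arXiv:2308.02209.

\bibitem{Be} V.~Bergelson, \emph{Weakly mixing PET}, Ergodic Theory
  Dynam. Systems \textbf{7} (1987), 337--349.

\bibitem{Br} R.~M. Bryant, \emph{The verbal topology of a group},
  J. Algebra \textbf{48} (1977), 340--346.

\bibitem{De} E.~Detomi, \emph{A note on strong conciseness in virtually
    nilpotent profinite groups}, Arch. Math. \textbf{120} (2023).

\bibitem{DKS} E.~Detomi, B.~Klopsch and P.~Shumyatsky, \emph{Strong
    conciseness in profinite groups}, J. Lond. Math. Soc. \textbf{102}
  (2020), 977--993; arXiv:1907.01344.

\bibitem{DMS} E.~Detomi, M.~Morigi and P.~Shumyatsky, \emph{On
    conciseness of words in profinite groups}, J. Pure Appl. Algebra
  \textbf{220} (2016), 3010--3015.

\bibitem{DDMS} J.~D. Dixon, M.~P.~F. du Sautoy, A.~Mann and D.~Segal,
  \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge University Press,
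  1999.

\bibitem{HZ} I.~de las Heras and A.~Zozaya, \emph{Strong conciseness
    and equationally Noetherian groups}, arXiv:2502.07427.

\bibitem{Iv} S.~V. Ivanov, \emph{P.~Hall's conjecture on the finiteness
    of verbal subgroups}, Soviet Math. (Iz. VUZ) \textbf{33} (1989),
  59--70.

\bibitem{Ja} A.~Jaikin-Zapirain, \emph{On the verbal width of finitely
    generated pro-$p$ groups}, Rev. Mat. Iberoam. \textbf{24} (2008),
  617--630.

\bibitem{Kr} A.~N. Krasil'nikov, \emph{The identities of a group with
    nilpotent commutator subgroup are finitely based}, Math. USSR-Izv.
  \textbf{37} (1991), 539--553.

\bibitem{Le} A.~Leibman, \emph{Multiple recurrence theorem for measure
    preserving actions of a nilpotent group}, Geom. Funct. Anal.
  \textbf{8} (1998), 853--931.

\bibitem{Me} Ju.~I. Merzlyakov, \emph{Verbal and marginal subgroups of
    linear groups}, Dokl. Akad. Nauk SSSR \textbf{177} (1967),
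  1008--1011.

\bibitem{Pa} D.~S. Passman, \emph{The algebraic structure of group
    rings}, Wiley, 1977.

\bibitem{Se96} D.~Segal, \emph{A footnote on residually finite groups},
  Israel J. Math. \textbf{94} (1996), 1--5.

\bibitem{Se09} D.~Segal, \emph{Words: notes on verbal width in groups},
  Cambridge University Press, 2009.

\bibitem{Sh} P.~Shumyatsky, \emph{On profinite groups admitting a word
    with only few values}, arXiv:2401.15707.

\bibitem{Tu} R.~F. Turner-Smith, \emph{Finiteness conditions for verbal
    subgroups}, J. London Math. Soc. \textbf{41} (1966), 166--176.

\bibitem{Wi} J.~S. Wilson, \emph{Profinite groups}, Clarendon Press,
  1998.

\bibitem{Za} A.~E. Zalesskii, \emph{Irreducible representations of
    finitely generated nilpotent torsion-free groups}, Math. Notes
  \textbf{9} (1971), 117--123.

\end{thebibliography}

\end{document}
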